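\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\alc}{\mathfrak{A}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dv}{\operatorname{div}}
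\newcommand{\vol}{\operatorname{vol}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\wt}{\widetilde}

\title{Complements of Dirac structures of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac complement problem, studied in a recent paper of T.~Ariel, R.~Rubio and M.~Zambon, asks when a twisted Dirac structure is transverse to a second one. We consider Dirac structures of compact type, that is, those integrated by a compact quasi-symplectic groupoid. We show that such a structure can have a complement only if all of its leaves have the same dimension. This solves the problem for compact type on manifolds with finite fundamental group: a complement exists if and only if the structure is the graph of a 2-form. It also extends the theorem of Crainic, Fernandes and Mart\'inez Torres that Poisson manifolds of compact type are regular. Finally, we determine the invariant open subsets of a compact, simply connected, simple Lie group over which the Cartan--Dirac structure has a complement.
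\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\eta$ be a closed 3-form on a manifold $M$, and let $E\subset TM\oplus T^*M$ be an $\eta$-twisted Dirac structure \cite{SW}. A \emph{Dirac complement} of $E$ is an $\eta$-twisted Dirac structure $F$ with
\[
TM\oplus T^*M=E\oplus F.
\]
By the work of Liu, Weinstein and Xu \cite{LWX}, a complement makes $(E,F)$ a Lie bialgebroid, and the deformations of $E$ are then governed by a differential graded Lie algebra. Lagrangian complements always exist, so the difficulty lies in the integrability of $F$. The graph of a Poisson structure has the complement $TM$, and the graph of a 2-form has the complement $T^*M$. On a complex semisimple group, the Cartan--Dirac structure is complemented by the Gauss--Dirac structure \cite{ABM}.

In their 2026 paper \cite{ARZ}, Ariel, Rubio and Zambon study the existence of complements in general. From the curved differential graded Lie algebra of a Lagrangian complement they extract a cohomology class that obstructs the existence of a Dirac complement.

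The present paper approaches the problem through integration. The global objects that correspond to twisted Dirac structures are the quasi-symplectic groupoids of \cite{BCWZ,Xu}, and $E$ is of \emph{compact type} if it is integrated by a compact one. Poisson and Dirac manifolds of compact types are studied by Crainic, Fernandes and Mart\'inez Torres in \cite{CFM1,CFM3}. One of the main results of \cite{CFM3} is that a Poisson manifold of compact type is regular. This fails for twisted Dirac manifolds, as the conjugacy classes of a compact Lie group show.

Our results are as follows. Theorem~\ref{t:regular} shows that a Dirac structure of compact type that has a complement is regular. The theorem of \cite{CFM3} is the case $F=TM$, and our proof does not use it. As a consequence, we solve the complement problem for compact type in two situations (Corollary~\ref{c:finite}). If $\pi_1(M)$ is finite, a complement exists if and only if $E$ is the graph of a 2-form. If some leaf has codimension at most one, a complement exists if and only if $E$ is regular. Theorem~\ref{t:open} treats a family of non-compact examples. Over a connected invariant open subset of a compact, simply connected, simple group, the Cartan--Dirac structure has a complement if and only if the subset misses a facet of the Weyl alcove.

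We do not solve the complement problem in general. It remains open for regular structures of compact type when $\pi_1(M)$ is infinite and the leaves have codimension at least two. In that range regularity is not sufficient (Remark~\ref{r:converse}).

The proofs use the degree three class of the integrating groupoid. A leaf of $F$ trivializes this class, and we show that the leaf maps to the classifying space of the groupoid with finite-dimensional homotopy fibre. The class therefore vanishes on 3-spheres. That last implication is a classical use of the Wang sequence; see Gottlieb \cite{Go}, and Murray and Stevenson \cite{MS} in the setting of bundle gerbes. A primitive of the class on the universal cover then gives a radiant vector field on a cover of the orbit space. The final contradiction is an orbifold version of a theorem of Goldman and Hirsch \cite{GH}: a compact affine manifold with parallel volume has irreducible affine holonomy.

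Section~\ref{s:prelim} fixes notation and states the results that we quote. Section~\ref{s:class} proves the vanishing on 3-spheres, and Section~\ref{s:radiant} constructs the radiant vector field. Structures of compact type are treated in Section~\ref{s:compact}, and invariant open sets in Section~\ref{s:open}.

\section{Preliminaries and notation}\label{s:prelim}

Manifolds and Lie groupoids are Hausdorff and second countable. Cohomology has real coefficients.

\subsection{Dirac structures}

Give $\TT M=TM\oplus T^*M$ its standard split pairing and the bracket
\[
[(X,\alpha),(Y,\beta)]=([X,Y],\,L_X\beta-\iota_Yd\alpha+\iota_Y\iota_X\eta),
\]
and write $\pr\colon\TT M\to TM$ for the projection. A Dirac structure is an involutive Lagrangian subbundle $L\subset \TT M$. It is a Lie algebroid with anchor $\pr$. Each of its leaves $N$ is an initial submanifold and carries a 2-form $\omega_N$, defined by $\omega_N(X,Y)=\alpha(Y)$ for $(X,\alpha)\in L$. This form satisfies
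\begin{equation}\label{eq:leaf}
d\omega_N=-\eta|_N .
\end{equation}
We call $L$ \emph{regular} if all of its leaves have the same dimension.

Conversely, let $\FF$ be a regular foliation and $\varpi$ a leafwise 2-form with $d_\FF\varpi=-\eta|_\FF$. Then
\begin{equation}\label{eq:fol}
L(\FF,\varpi)=\{(X,\alpha)\mid X\in T\FF,\ \alpha|_{T\FF}=\iota_X\varpi\}
\end{equation}
is a Dirac structure.

\subsection{Quasi-symplectic groupoids}

Let $\GG\toto M$ be a Lie groupoid with source $s$, target $t$ and nerve $\GG_\bullet$. Let $\partial$ be the simplicial differential, so that $\partial=s^*-t^*$ on $\Omega(M)$. A form on $\GG$ is \emph{multiplicative} if it is killed by $\partial$. The complex $\bigoplus_{p,q}\Omega^p(\GG_q)$, with differential $\delta=\partial+(-1)^qd$, computes the cohomology of the classifying space $B\GG$ \cite{BSS}.

\begin{definition}[\cite{BCWZ,Xu}]
A \emph{quasi-symplectic structure} on $\GG$ is a $\delta$-cocycle $\omega\oplus\eta\in\Omega^2(\GG)\oplus\Omega^3(M)$ such that $\dim\GG=2\dim M$ and $\ker\omega\cap\ker ds\cap\ker dt=0$ along $M$. We write $c(\GG)\in H^3(B\GG)$ for its class.
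\end{definition}

By \cite{BCWZ}, the map $a\mapsto(dt(a),\iota_a\omega|_{TM})$ identifies the Lie algebroid $\ker ds|_M$ with an $\eta$-twisted Dirac structure $E$. We say that $\GG$ \emph{integrates} $E$. The leaves of $E$ are the components of the orbits. The isotropy Lie algebra $\g_x$ is identified with the conormal space of the leaf through $x$.

The groupoid is \emph{source-proper} if $s$ is a proper map. The structure $E$ is of \emph{compact type} if $M$ is compact and connected and $E$ is integrated by a compact quasi-symplectic groupoid. We do not require the source fibres to be connected.

\begin{example}\label{eg:amm}
Let $G$ be a compact connected Lie group with an invariant inner product, and let $\eta$ be its Cartan 3-form. The action groupoid for conjugation is quasi-symplectic and integrates the \emph{Cartan--Dirac structure} \cite{AMM,BCWZ,Xu}. The same holds for conjugation twisted by an isometric automorphism \cite{Me}. These structures are of compact type.
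\end{example}

\begin{example}\label{eg:pullback}
Let $E$ be of compact type, and let $M'\to M$ be a submersion with $M'$ compact and connected. The pullback groupoid is compact and quasi-symplectic, so the pullback of $E$ is of compact type. It is regular if and only if $E$ is.
\end{example}

\subsection{The orbit space}\label{ss:orbit}

Let $\GG$ be source-proper and quasi-symplectic. We use Zung's normal form.

\begin{theorem}[\cite{Zung}; see also \cite{CFM1}]\label{t:zung}
Let $x\in M$, with isotropy group $K$. There are a submanifold $\Sigma\ni x$ transverse to the orbits, an invariant open ball $U\subset\kk^*$ around $0$, and an isomorphism $\GG|_\Sigma\cong K\ltimes U$ with the coadjoint action groupoid, sending $x$ to $0$. Under this isomorphism $\omega$ becomes $\omega_{\mathrm{can}}+\partial\sigma$. Here $\omega_{\mathrm{can}}$ is the canonical form of $T^*K\supset K\times U$, and $\sigma\in\Omega^2(U)$.
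\end{theorem}

Choose a maximal torus $T\subset K$ and identify $\tor^*$ with $(\kk^*)^T$. Let $W$ be the finite group of linear maps of $\tor^*$ induced by the normalizer $N_K(T)$. It contains the Weyl group of the identity component $K^0$. The orbit space $Q=M/\GG$ is homeomorphic near $[x]$ to $U/K=(U\cap\tor^*)/W$. We call $U\cap\tor^*$ a \emph{chart centred at} $x$. The rank $n=\dim T$ is locally constant on $M$, because every stabilizer $K_\xi$ contains a maximal torus of $K$.

Let $Q^\circ\subset Q$ be the set of orbits whose isotropy groups act trivially on the normal space. In a chart it corresponds to the open, dense, full measure set on which $W$ acts freely. Thus $Q^\circ$ is a manifold of dimension $n$.

At a point of $Q^\circ$ the isotropy Lie algebra is abelian and is identified with the cotangent space of $Q^\circ$. The kernel of the exponential map is therefore a lattice in $T^*Q^\circ$. In a chart, the identification is the tautological one $\tor\cong T^*_\xi\tor^*$, up to a universal sign, since $\partial\sigma$ vanishes on isotropy vectors. Hence the lattice is constant in charts. It defines a flat torsion-free connection $\nabla$ and a parallel density on $Q^\circ$, and both are the standard ones in every chart. This is the integral affine structure of \cite{Zung,CFM3}.

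A tensor field on $Q^\circ$ is \emph{smooth on $Q$} if its pullback to each chart extends smoothly over $U\cap\tor^*$. Invariant smooth functions on $M$ have this property.

\section{Complements and the class of the groupoid}\label{s:class}

In this section $M$ is connected, $\GG$ is a source-proper quasi-symplectic groupoid integrating $E$, and $F$ is a Dirac complement of $E$. Fix a leaf $N$ of $F$, and put
\[
P=N\times_M\GG=\{g\in\GG\mid t(g)\in N\}.
\]
This is a manifold, because $t$ is a submersion.

\begin{lemma}\label{l:bundle}
The map $s\colon P\to M$ is a locally trivial fibre bundle with non-empty fibre.
\end{lemma}

\begin{proof}
Choose an Ehresmann connection $h_0$ for $s\colon\GG\to M$. Given $g\in\GG$ and $X\in T_{s(g)}M$, decompose
\[
(dt(h_0X),0)=e+f\in E_{t(g)}\oplus F_{t(g)} .
\]
Let $e^R\in\ker(ds)_g$ be the right translate of $e$, so that $dt(e^R)=\pr(e)$. Then $hX=h_0X-e^R$ is a second Ehresmann connection, and
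\[
dt(hX)=\pr(f).
\]
It is complete, since $s$ is proper.

If $g(\tau)$ is an $h$-horizontal curve, the velocity of $t(g(\tau))$ is the anchor of a smooth path in $F$. So $t(g(\tau))$ stays in one leaf of $F$. Parallel transport therefore preserves $P$, and $s|_P$ is a submersion. Transport along radii trivializes $s\colon \GG\to M$ over any coordinate ball, and this trivialization restricts to $P$. The restriction is smooth because $N$ is an initial submanifold. Finally, $P$ contains the units over $N$ and $M$ is connected, so the fibres are non-empty.
\end{proof}

\begin{lemma}\label{l:wang}
Let $p\colon A\to A'$ be a map whose homotopy fibre is weakly equivalent to a non-empty finite-dimensional manifold $S$. If $c\in H^3(A')$ satisfies $p^*c=0$, then $c$ vanishes on $\pi_3(A')$.
\end{lemma}

\begin{proof}
Suppose that $c$ is non-zero on some map $S^3\to A'$. Replace $p$ by a fibration and pull it back to a fibration $A''\to S^3$. After passing to a component, we may assume that the fibre $S$ is connected. The Wang sequence contains the exact piece
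\[
H^2(S)\xrightarrow{\ D\ }H^0(S)\longrightarrow H^3(A'').
\]
Here $D$ is a derivation of $H^*(S)$ of degree $-2$, and the second map sends $1$ to the pullback of a generator of $H^3(S^3)$. That pullback is zero, so $Da=1$ for some $a\in H^2(S)$. Then $D(a^m)=ma^{m-1}$, and by induction $a^m\neq0$ for all $m$. This is impossible when $2m>\dim S$.
\end{proof}

\begin{proposition}\label{p:spheres}
The class $c(\GG)$ vanishes on $\pi_3(B\GG)$.
\end{proposition}

\begin{proof}
The groupoid $\GG$ acts on $P$ by right multiplication, with anchor $s$. Let $p\colon P\rtimes\GG\to\GG$ be the projection from the action groupoid. On nerves it is given by the maps $P\times_M\GG_q\to\GG_q$, which are fibre bundles by Lemma~\ref{l:bundle}. Every simplicial operator gives a cartesian square between two of these bundles, and such a square is homotopy cartesian. By \cite[Proposition 1.6]{Se}, a simplicial map with this property has the same homotopy fibre on realizations as in degree zero. So the homotopy fibre of
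\[
B(P\rtimes\GG)\to B\GG
\]
is the fibre of $s\colon P\to M$, which is a finite-dimensional manifold.

The map $t\colon P\to N$ is a principal $\GG$-bundle, and the units give a section of it. This section defines a weak equivalence $i$ from the unit groupoid $N\toto N$ to $P\rtimes\GG$, so $i^*$ is an isomorphism in cohomology. The composite $p\circ i$ is the inclusion of $N$ into the units of $\GG$. Since $\omega$ vanishes on the units,
\[
i^*p^*c(\GG)=[\eta|_N],
\]
and this is zero by \eqref{eq:leaf}. Hence $p^*c(\GG)=0$, and Lemma~\ref{l:wang} applies.
\end{proof}

\begin{remark}
Source-properness cannot be dropped. On a complex simple group, with the real part of the Killing form, the Cartan 3-form is non-zero on $\pi_3$. Yet the Cartan--Dirac structure has the Gauss--Dirac structure as a complement \cite{ABM}.
\end{remark}

\section{A radiant vector field}\label{s:radiant}

We keep the hypotheses of Section~\ref{s:class}, and put $\Pi=\pi_1(B\GG)$. The universal covering of $B\GG$ restricts to a principal $\Pi$-covering $\wt M\to M$, possibly disconnected. The groupoid $\GG$ acts on $\wt M$, commuting with $\Pi$, and the universal covering is the classifying space of $\wt\GG=\GG\ltimes\wt M$.

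With the pulled-back forms, $\wt\GG$ is source-proper and quasi-symplectic. Its orbit space $\wt Q$ is connected. Each slice $\Sigma$ of Theorem~\ref{t:zung} lifts to slices for $\wt\GG$, with $K$ replaced by an open subgroup. So the charts of $\GG$ lift to charts of $\wt\GG$, with the same identity components $K^0$.

\begin{proposition}\label{p:radiant}
There is a vector field $X$ on $\wt Q^\circ$ with the following property. In every chart it has the form
\[
X(\xi)=\xi-p,
\]
where $p\in\tor^*$ is a constant fixed by the Weyl group of $K^0$. In particular $\nabla X=\id$.
\end{proposition}

\begin{proof}
The space $B\wt\GG$ is simply connected, so the Hurewicz map $\pi_3\to H_3$ is onto. By Proposition~\ref{p:spheres}, it follows that $c(\wt\GG)=0$. Write
\[
\omega\oplus\eta=\delta(f\oplus\beta\oplus b),\qquad f\in C^\infty(\wt\GG_2),\quad\beta\in\Omega^1(\wt\GG),\quad b\in\Omega^2(\wt M).
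\]
Then $\partial f=0$. The differentiable cohomology of a proper groupoid vanishes in positive degrees \cite{Cr}, so $f=\partial h$ for some $h\in C^\infty(\wt\GG)$. After subtracting $\delta h$, we may assume that $f=0$. Then
\begin{equation}\label{eq:beta}
\partial\beta=0,\qquad\omega=\partial b-d\beta .
\end{equation}

For $x\in\wt M$, restrict $\beta$ to the isotropy Lie algebra $\g_x$. Since $\beta$ is multiplicative, these restrictions are invariant under conjugation by arrows. Over $\wt Q^\circ$ we have $\g_x^*\cong T_{[x]}\wt Q^\circ$, so they define a vector field $X$.

To compute $X$ in a chart, restrict \eqref{eq:beta} to the subgroupoid $T\times(U\cap\tor^*)$. This is a trivial bundle of tori; let $\theta$ be the Maurer--Cartan form of $T$. Multiplicativity of $\beta$ has two consequences. First, the restriction of $\beta$ to each torus is invariant. Second, for fixed $\xi$, the coefficients of $d\xi$ in $\beta$ are continuous homomorphisms $T\to\RR$, so they vanish. Thus
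\[
\beta=\langle X(\xi),\theta\rangle
\]
for a smooth map $X\colon U\cap\tor^*\to\tor^*$. Up to a universal sign, this map represents the vector field $X$.

On the bundle of tori we have $s=t$, so $\partial b$ and $\partial\sigma$ restrict to zero. Therefore
\[
\langle dX,\theta\rangle=d\beta=-\omega_{\mathrm{can}}=\pm\langle d\xi,\theta\rangle,
\]
with a sign that depends only on conventions. Replacing $X$ by $-X$ if necessary, we obtain $X(\xi)=\xi-p$ on the ball $U\cap\tor^*$. The field is pulled back from the orbit space, so it is invariant under the Weyl group of $K^0$. Hence that group fixes $p$.
\end{proof}

\section{Dirac structures of compact type}\label{s:compact}

\begin{lemma}\label{l:stokes}
Let $\GG$ be a compact quasi-symplectic groupoid over a connected manifold. Let $Y$ be a vector field on $Q^\circ$ that is smooth on $Q$. Then
\[
\int_{Q^\circ}\det(\id-\nabla Y)=\vol(Q^\circ)>0 .
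\]
\end{lemma}

\begin{proof}
Choose a finite partition of unity $\chi_j$ by invariant smooth functions, each compactly supported in one chart $U_j\cap\tor_j^*$ with group $W_j$. If $Z$ is a vector field that is smooth on $Q$, then
\[
\int_{Q^\circ}\dv Z=\sum_j\frac1{|W_j|}\int_{U_j\cap\tor_j^*}\dv(\chi_jZ)=0 .
\]

In a chart, $A_\tau=\id-\tau\nabla Y$ is the Jacobian matrix of the map $\xi\mapsto\xi-\tau Y(\xi)$. Its adjugate therefore satisfies the Piola identity $\sum_i\partial_i(\adj A_\tau)^i_j=0$. It follows that
\[
\frac{d}{d\tau}\det A_\tau=-\operatorname{tr}\big(\adj(A_\tau)\nabla Y\big)=-\dv\big(\adj(A_\tau)Y\big).
\]
The field $\adj(A_\tau)Y$ is globally defined and smooth on $Q$. So the integral of $\det A_\tau$ is independent of $\tau$. Comparing $\tau=0$ with $\tau=1$ gives the claim.
\end{proof}

\begin{theorem}\label{t:regular}
Let $E$ be a twisted Dirac structure of compact type. If $E$ has a Dirac complement, then all of its isotropy Lie algebras are abelian, and $E$ is regular.
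\end{theorem}

\begin{proof}
Let $\GG$ be a compact quasi-symplectic groupoid integrating $E$, and let $X$ be the vector field of Proposition~\ref{p:radiant}. Suppose that some isotropy Lie algebra is not abelian.

Let $V$ be the space of vector fields on $\wt Q^\circ$ that are constant in every chart. The group $\Pi$ permutes the charts, so $\gamma^*X-X\in V$ for all $\gamma\in\Pi$. Since $\wt Q$ is connected, an element of $V$ that vanishes in one chart vanishes everywhere. Now take a chart in which $K^0$ is not abelian. There the elements of $V$ are fixed by a non-trivial Weyl group. Hence
\begin{equation}\label{eq:rank}
\dim V<n .
\end{equation}

Next choose a compactly supported smooth function $\rho_0\geq0$ on $\wt M$ that is positive somewhere on every $\Pi$-orbit. This is possible because $M$ is compact. Average it over $\wt\GG$. The average still has compact support, by source-properness. Dividing by the locally finite sum of its $\Pi$-translates gives a $\wt\GG$-invariant smooth function $\rho$ with
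\[
\sum_{\gamma\in\Pi}\gamma^*\rho=1 .
\]

The vector field $Y=\sum_\gamma\gamma^*(\rho X)$ is $\Pi$-invariant, so it descends to $Q^\circ$. By Proposition~\ref{p:radiant} it is smooth on $Q$. Using $\nabla\gamma^*X=\id$ and $\sum_\gamma d(\gamma^*\rho)=0$, we find
\[
\nabla Y=\id+\sum_{\gamma\in\Pi}d(\gamma^*\rho)\otimes(\gamma^*X-X).
\]
By \eqref{eq:rank}, the endomorphism $\id-\nabla Y$ has rank less than $n$ at every point. Its determinant vanishes identically, which contradicts Lemma~\ref{l:stokes}.

So every isotropy Lie algebra is abelian, and its dimension is the rank $n$. That dimension is the codimension of the leaf, so $E$ is regular.
\end{proof}

\begin{corollary}\label{c:finite}
Let $E$ be a twisted Dirac structure of compact type on $M$.
\begin{enumerate}
\item If $\pi_1(M)$ is finite, then $E$ has a Dirac complement if and only if $E$ is the graph of a 2-form.
\item If some leaf of $E$ has codimension at most one, then $E$ has a Dirac complement if and only if $E$ is regular.
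\end{enumerate}
\end{corollary}

\begin{proof}[Proof of (1)]
The graph of a 2-form has the complement $T^*M$. Conversely, suppose that $E$ has a complement. The components of $\wt M$ are compact, because $\pi_1(M)$ is finite. The $\wt\GG$-saturation of one component is therefore compact and open. Since $\wt Q$ is connected, this saturation is all of $\wt M$. Thus $\wt M$ is compact and $\Pi$ is finite.

The average $Y$ of $X$ over $\Pi$ descends to $Q^\circ$. It is smooth on $Q$ and satisfies $\nabla Y=\id$. Lemma~\ref{l:stokes} then forces $n=0$. So all isotropy Lie algebras vanish and $\pr(E)=TM$, which means that $E$ is the graph of a 2-form.
\end{proof}

\begin{proof}[Proof of (2)]
Necessity is Theorem~\ref{t:regular}. Suppose that $E$ is regular, and choose a subbundle of $TM$ complementary to $\pr(E)$. It has rank at most one. It is therefore tangent to a foliation $\FF$, and $\eta$ vanishes along the leaves. The Dirac structure $L(\FF,0)$ of \eqref{eq:fol} is a complement of $E$.
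\end{proof}

\begin{remark}
The graph of a Poisson structure has the complement $TM$. So Theorem~\ref{t:regular} contains the regularity theorem of \cite{CFM3}. By Example~\ref{eg:pullback}, it also shows that a non-regular structure of compact type cannot acquire a complement by pullback along a submersion from a compact manifold. In particular, taking the product with a closed manifold does not help. This applies to the non-regular structures in Example~\ref{eg:amm}, including the twisted ones.
\end{remark}

\begin{remark}\label{r:converse}
The converse of Theorem~\ref{t:regular} is false. Let $M$ be the 3-torus, $\eta$ a volume form and $E=T^*M$. This structure is integrated by the compact bundle of tori $T^*M/\Lambda$, where $\Lambda$ is the standard lattice. A complement would be the graph of a 2-form with differential $-\eta$, and no such form exists.
\end{remark}

\section{Invariant open subsets of a compact group}\label{s:open}

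Let $G$ be compact, simple and simply connected, with Cartan--Dirac structure $E$ and closed Weyl alcove $\alc\subset\tor$. For a relatively open subset $A\subset\alc$, let $G_A$ be the set of conjugates of $\exp(A)$. Every connected invariant open subset of $G$ is of this form, with $A$ connected.

We quote two facts from \cite{AMM}, namely the cross-section theorem and the linearization by the exponential map; see also \cite{ABM}. Let $v$ be a vertex of $\alc$, and let $\alc_v$ be the complement of the closed facet opposite $v$. Let $Z$ be the centralizer of $\exp(v)$, and let $V_v\subset Z$ be the set of $Z$-conjugates of $\exp(\alc_v)$.
\begin{enumerate}
\item[(a)] The set $V_v$ is open in $Z$, and conjugation gives a diffeomorphism $G\times_ZV_v\cong G_{\alc_v}$.
\item[(b)] There is a $Z$-invariant 2-form $\varpi$ on $V_v$ with $d\varpi=-\eta|_{V_v}$ and the following property. If $C$ is a conjugacy class of $G$, with leafwise form $\omega_C$, then $\omega_C-\varpi$ is non-degenerate on the $Z$-conjugacy class $C\cap V_v$.
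\end{enumerate}
In (b), the map $\zeta\mapsto\exp(v)\exp(\zeta)$ identifies $V_v$ with an open subset of the Lie algebra of $Z$. Up to sign, it identifies $\omega_C-\varpi$ with the Kirillov--Kostant--Souriau form of an orbit.

\begin{theorem}\label{t:open}
Let $A\subset\alc$ be non-empty, connected and relatively open. The restriction of $E$ to $G_A$ has a Dirac complement if and only if $A$ is disjoint from at least one closed facet of $\alc$.
\end{theorem}

\begin{proof}
Suppose that $A$ misses the facet opposite $v$. It suffices to construct a complement over $G_{\alc_v}$. Let $\FF$ be the foliation by the fibres of $G\times_ZV_v\to G/Z$. The form $\varpi$ extends to a $G$-invariant leafwise 2-form with $d_\FF\varpi=-\eta|_\FF$. Put $F=L(\FF,\varpi)$.

By invariance, it is enough to check that $E\cap F=0$ at points of $V_v$. Let $(X,\alpha)\in E\cap F$ lie over a point of $C\cap V_v$. Then $X$ is tangent to $C\cap V_v$. On that submanifold, $\alpha$ restricts both to $\iota_X\omega_C$ and to $\iota_X\varpi$. So $X=0$ by (b). Then $\alpha$ annihilates $TC+T\FF=TG$, so $\alpha=0$. Thus $F$ is a complement.

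Conversely, suppose that a complement exists. The groupoid $G\ltimes G_A$ is source-proper, so Proposition~\ref{p:radiant} applies. Here $Q=A$, and $Q^\circ$ is the part of $A$ in the interior of $\alc$. At $\exp(\xi)$, with $\xi$ in the interior, the element $a$ of the isotropy Lie algebra $\tor$ corresponds to the covector $\pm\langle a,d\xi\rangle$. So the affine structure of $Q^\circ$ is the one induced from $\tor$.

All isotropy groups are connected, since $G$ is simply connected. In a chart centred over $\xi_0\in A$, each chamber therefore maps affinely and bijectively onto a neighbourhood of $\xi_0$ in $\alc$. Its walls map to the walls of $\alc$ through $\xi_0$.

Write $X=\xi-p$ in the coordinate $\xi$ pulled back from $\tor$. By Proposition~\ref{p:radiant}, the function $p$ is constant in each chart. Since $\wt Q$ is connected, $p$ is a single point of $\tor$. In a chart centred over $\xi_0$, this point is fixed by the Weyl group. It therefore lies on the affine hyperplane spanned by each facet that contains $\xi_0$. If $A$ met every facet, then $p$ would lie on all of these hyperplanes. But the hyperplanes bounding a simplex have no common point.
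\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM}
A.~Alekseev, H.~Bursztyn and E.~Meinrenken, \emph{Pure spinors on Lie groups}, Ast\'erisque \textbf{327} (2009), 131--199.

\bibitem{AMM}
A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{ARZ}
T.~Ariel, R.~Rubio and M.~Zambon, \emph{On the Dirac complement problem}, arXiv:2607.15428.

\bibitem{BSS}
R.~Bott, H.~Shulman and J.~Stasheff, \emph{On the de Rham theory of certain classifying spaces}, Adv. Math. \textbf{20} (1976), 43--56.

\bibitem{BCWZ}
H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math. J. \textbf{123} (2004), 549--607.

\bibitem{Cr}
M.~Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. \textbf{78} (2003), 681--721.

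\bibitem{CFM1}
M.~Crainic, R.~L. Fernandes and D.~Mart\'inez Torres, \emph{Poisson manifolds of compact types (PMCT 1)}, J. Reine Angew. Math. \textbf{756} (2019), 101--149.

\bibitem{CFM3}
M.~Crainic, R.~L. Fernandes and D.~Mart\'inez Torres, \emph{Poisson manifolds of compact types}, with an appendix by J.~Mundinger, arXiv:2504.06447.

\bibitem{GH}
W.~Goldman and M.~Hirsch, \emph{The radiance obstruction and parallel forms on affine manifolds}, Trans. Amer. Math. Soc. \textbf{286} (1984), 629--649.

\bibitem{Go}
D.~H. Gottlieb, \emph{Evaluation subgroups of homotopy groups}, Amer. J. Math. \textbf{91} (1969), 729--756.

\bibitem{LWX}
Z.-J. Liu, A.~Weinstein and P.~Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. \textbf{45} (1997), 547--574.

\bibitem{Me}
E.~Meinrenken, \emph{Convexity for twisted conjugation}, Math. Res. Lett. \textbf{24} (2017), 1797--1818.

\bibitem{MS}
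M.~Murray and D.~Stevenson, \emph{A note on bundle gerbes and infinite-dimensionality}, J. Aust. Math. Soc. \textbf{90} (2011), 81--92.

\bibitem{Se}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{SW}
P.~\v{S}evera and A.~Weinstein, \emph{Poisson geometry with a 3-form background}, Progr. Theoret. Phys. Suppl. \textbf{144} (2001), 145--154.

\bibitem{Xu}
P.~Xu, \emph{Momentum maps and Morita equivalence}, J. Differential Geom. \textbf{67} (2004), 289--333.

\bibitem{Zung}
N.~T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 841--869.

\end{thebibliography}

\end{document}
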